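# On level repulsion in random elliptic eigenvalue problems and the uncertainty quantification of individual eigenpairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Dirichlet eigenvalue problem $-\operatorname{div}(\mu\nabla u)=\lambda\varepsilon u$ with random coefficients and bound the probability that eigenvalues come close to each other. For bounded random fields with a sufficiently rich series expansion we prove
$$\mathbb P(\lambda_{k+m-1}-\lambda_k\le\delta)\le C\delta^{m(m+1)/2-1}$$
for all $k$ and $m$. This is the exponent of the Gaussian orthogonal ensemble, and it is attained for every $m$. No assumption on gaps, multiplicities or transversality is made. For lognormal diffusion coefficients on a cube, including Matérn fields of smoothness $\nu>1$, we prove the sharp bound $C\delta^2$ for every spectral gap. In this setting this confirms a conjecture of Gilbert and Scheichl. As a consequence, finite element and multilevel Monte Carlo approximations of individual eigenfunctions converge, up to a logarithm, as if the eigenvalues never crossed.

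## 1. Introduction

### 1.1. Motivation

The frequencies and mode shapes of a structure inherit the randomness of its material. On a bounded domain $D\subset\mathbb R^d$, $d\ge2$, the standard model is to find $u\in V=H_0^1(D)$, $u\ne0$, and $\lambda\in\mathbb R$ with
$$a(u,v;\mu):=\int_D\mu\nabla u\cdot\nabla v\,dx=\lambda\int_D\varepsilon uv\,dx=:\lambda\,b(u,v;\varepsilon)\qquad\text{for all }v\in V,\tag{1}$$
where $\mu$ and $\varepsilon$ are random fields. We write $0<\lambda_1\le\lambda_2\le\dots$ for the eigenvalues.

These eigenvalues may cross. Dölz and Ebert [7] showed that near a crossing the eigenspace of the whole cluster is analytic, whereas the individual eigenpairs are in general not differentiable. They concluded that eigenspaces are the meaningful quantities of interest. To use this beyond small perturbations, one needs a cluster that stays separated from the remaining spectrum for all realizations, and such a cluster is rarely known.

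We ask instead how likely it is to be near a crossing. A perturbation of size $\eta$ moves an eigenfunction by about $\min(1,\eta/\mathrm{gap})$. Hence the mean square error keeps the order $\eta^2$, up to a logarithm, if $\mathbb P(\mathrm{gap}\le\delta)=\mathcal O(\delta^2)$. We prove this bound and its analogue for clusters of every size.

### 1.2. Examples

Our results cover two standard models.

1. Affine expansions $(\mu,\varepsilon)=z_0+\sum_jy_j\psi_j$ with bounded random variables $y_j$. An example is the Karhunen–Loève expansion with squared exponential covariance used in [7].
2. Lognormal coefficients $\mu=e^g$, $\varepsilon=1$, where $g$ is a Gaussian field of Matérn type.

### 1.3. Related work

Sparse polynomial and quasi-Monte Carlo methods for (1) have been analyzed for eigenvalues that are simple for all parameters [3, 11, 12] and for uniformly separated clusters [15]. Uniform separation is also assumed in the recent multilevel method [8]. For lognormal coefficients even $\lambda_2-\lambda_1$ has no known uniform lower bound. Gilbert and Scheichl [12] identify this as the obstacle to their theory and conjecture that this gap is small only with low probability.

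For real symmetric matrices, an $m$-fold eigenvalue has codimension $m(m+1)/2-1$ [20]. Arnold [4] conjectured that differential operators behave likewise, by transversality. Colin de Verdière [6] showed that transversality can fail. Uhlenbeck [21] proved generic simplicity.

The closest work to ours is by Greilhuber and Kepplinger [14]. For $C^\infty$ metrics on closed manifolds they show that transversality fails only on a set of infinite codimension, and they deduce Arnold's codimension count. Our Theorem 2.3 takes up their idea. Their proof needs smooth coefficients, which we avoid by a blow-up argument, and their results give no bounds on probabilities.

Tail bounds for gaps are known for random matrices [1, 19]. For alloy-type Schrödinger operators at low energies, Dietlein and Elgart [9] obtained the bound $\exp(-|\log\delta|^{1/(9d)})$. Their model has less randomness than ours, and they track the dependence on the volume, which we do not. We are not aware of an earlier bound with the optimal exponent for a partial differential operator with random coefficients.

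### 1.4. Contributions

1. For bounded coefficients, the joint density of $m$ nearby eigenvalues is dominated by the Vandermonde determinant (Theorem 3.2). This gives the repulsion exponent $m(m+1)/2-1$ for all $k$ and $m$.
2. For lognormal coefficients on a cube, every gap satisfies $\mathbb P(\lambda_{k+1}-\lambda_k\le\delta)\le C\delta^2$ (Theorem 4.4).
3. Individual eigenfunctions can be approximated at the usual rates without any gap assumption (Theorem 5.1).

The exponents in the first two statements cannot be improved (Proposition 6.1).

### 1.5. Outline

Section 2 studies second derivatives at a multiple eigenvalue. Sections 3 and 4 treat bounded and lognormal coefficients. Section 5 concerns discretization, Section 6 shows sharpness on the unit square, and Section 7 concludes.

## 2. Deterministic derivatives at a multiple eigenvalue

### 2.1. Problem setting

Let $\mathrm{Sym}_n$ denote the real symmetric $n\times n$ matrices and put $Z=L^\infty(D;\mathrm{Sym}_d)\times L^\infty(D)$. We consider
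$$z(y)=(\mu(y),\varepsilon(y))=z_0+\sum_{j\ge1}y_j\psi_j,\qquad y\in U=[-1,1]^{\mathbb N},\qquad\sum_j\|\psi_j\|_Z<\infty.$$
The set $U$ is compact in the product topology and $z$ is continuous on it. Let $Z_1\subset Z$ be the closed span of the $\psi_j$. We assume that every $y\in U$ satisfies the following.

**(A1)** The coefficients $\mu(y)$ and $\varepsilon(y)$ are uniformly positive, $\mu(y)$ is locally Lipschitz, and $\varepsilon(y)$ is continuous in $D$.

**(A2)** There is a nonempty open set $D_0\subset D$ such that $Z_1$ contains either

- (a) $(0,h\varepsilon(y))$ for all $h\in C_c^\infty(D_0)$, or
- (b) $(h\mu(y),0)$ for all $h\in C_c^\infty(D_0)$.

Thus it suffices that one coefficient is random, and only on a subdomain. For scalar coefficients, (A2) holds for the Karhunen–Loève expansion of any continuous stationary covariance with positive spectral density, because its modes span a dense subspace of $C(\overline D)$.

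### 2.2. The eigenmatrix and its derivatives

Fix a uniformly positive $z_*\in Z$ and an eigenvalue $\lambda_*$ of multiplicity $M$. Let $E$ be its eigenspace, with $b$-orthonormal basis $u_1,\dots,u_M$. For $z\in Z$ let $A_z,B_z\colon V\to V'$ be the operators of the two forms, and put $L_z=A_z-\lambda_*B_z$. All three depend linearly on $z$.

With a $b$-orthonormal eigenbasis $(\phi_j)$ at $z_*$, define the reduced resolvent
$$\mathcal Rf=\sum_{\lambda_j\ne\lambda_*}\frac{\langle f,\phi_j\rangle}{\lambda_j-\lambda_*}\phi_j.$$
This formula shows that $\mathcal R-A_{z_*}^{-1}\colon V'\to V$ is compact. For $X\in\mathrm{Sym}_M$ put
$$q_X(h,h')=\sum_{i,j}X_{ij}\langle L_hu_i,\mathcal RL_{h'}u_j\rangle,\qquad h,h'\in Z.$$

**Lemma 2.1.** *Near $z_*$ there is a smooth map $z\mapsto\boldsymbol\lambda(z)\in\mathrm{Sym}_M$ whose eigenvalues are the $M$ eigenvalues of (1) near $\lambda_*$. It satisfies $D\boldsymbol\lambda(z_*)h=(\langle L_hu_i,u_j\rangle)_{i,j}$ and*
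$$D^2\operatorname{tr}(X\boldsymbol\lambda)(z_*)[h,h']=-2q_X(h,h')\qquad\text{for all }h,h'\in\ker D\boldsymbol\lambda(z_*).$$

*Proof.* The existence and the first derivative are known, see [7]. Apply the Riesz projection of $A_z^{-1}B_z$ near $1/\lambda_*$ to the $u_i$, and orthonormalize with respect to $B_z$. This gives smooth functions $u_i(z)$. Put $\boldsymbol\lambda_{ij}(z)=\langle A_zu_i(z),u_j(z)\rangle$. Then
$$(\boldsymbol\lambda-\lambda_*I)_{ij}=\langle L_zu_i(z),u_j(z)\rangle,\qquad L_zu_i(z)=\sum_j(\boldsymbol\lambda-\lambda_*I)_{ij}B_zu_j(z).$$
Write $\partial,\partial'$ for the derivatives at $z_*$ in the directions $h,h'$. Since $L_{z_*}u_i=0$, the first identity gives the first derivative and
$$\partial\partial'\operatorname{tr}(X\boldsymbol\lambda)=2\sum_{i,j}X_{ij}\big(\langle L_hu_i,\partial'u_j\rangle+\langle L_{h'}u_i,\partial u_j\rangle+\langle L_{z_*}\partial u_i,\partial'u_j\rangle\big).$$
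If $\partial\boldsymbol\lambda=0$, the second identity gives $L_{z_*}\partial u_i=-L_hu_i$. So the first and third terms cancel, and $\partial u_j\in-\mathcal RL_hu_j+E$. The component in $E$ does not contribute if $\partial'\boldsymbol\lambda=0$. ∎

### 2.3. Two singular kernels

Let $\Gamma$ be the fundamental solution of $-\Delta$, and let $B_r$ be the ball of radius $r$ about the origin.

**Lemma 2.2.** *Let $p_1,\dots,p_M$ be functions on $B_1$, let $0\ne X\in\mathrm{Sym}_M$, and put $F_0(x,x')=\sum X_{ij}p_i(x)p_j(x')$. Assume one of the following.*

- *(a) The $p_i$ are harmonic and linearly independent, and $K(x,x')=F_0(x,x')\Gamma(x-x')$.*
- *(b) Each $\Delta p_i$ is constant, the $\nabla p_i$ are linearly independent, $\sum X_{ij}\nabla p_i\cdot\nabla p_j=0$, and*
$$K(x,x')=\sum_{\alpha,\beta}\partial_{x_\alpha}\partial_{x'_\beta}F_0(x,x')\,(\partial_\alpha\partial_\beta\Gamma)(x-x').$$

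*Then for every $N$ there are $N$-dimensional spaces $T,T'\subset C_c^\infty(B_1)$, supported in disjoint compact sets, on which the pairing $\iint h(x)K(x,x')h'(x')\,dx\,dx'$ is nondegenerate.*

*Proof.* It suffices to find an open set of points $x'$ for which $K(\cdot,x')$ has no analytic extension to $x'$. Indeed, for $N$ distinct such points $x'_j$, the functions $K(\cdot,x_j')$ are then linearly independent on $B_1\setminus\{x'_1,\dots,x'_N\}$. Hence $\det K(x_i,x_j')\ne0$ for suitable points $x_i$ of this set, and narrow bumps at the $x_i$ and $x_j'$ span $T$ and $T'$.

We use the following fact. If $P\ne0$ is a homogeneous harmonic polynomial and $l\ge1$ is an integer, then $P(\xi)|\xi|^{-l}$ is not a polynomial. For odd $l$ this holds because $|\xi|$ is not a rational function. For even $l$ it holds because $|\xi|^2$ divides no nonzero harmonic polynomial.

(a) For $x'$ in an open set, $F_0(\cdot,x')$ is a nonzero harmonic function. Let $P$ be its lowest Taylor term at $x'$. The leading term of $K(x'+\xi,x')$ is $P(\xi)\Gamma(\xi)$. It contains a logarithm if $d=2$, and it is not a polynomial if $d\ge3$.

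(b) Put $\Phi(x)=F_0(x,x)$ and $F=F_0-\frac12\Phi(x)-\frac12\Phi(x')$. This function is symmetric and analytic, and it vanishes on the diagonal. It has the same mixed derivatives as $F_0$, so $F\not\equiv0$. Let $n\ge1$ be its order of vanishing along the diagonal. Then
$$F(x'+\xi,x')=P_{x'}(\xi)+\mathcal O(|\xi|^{n+1}),$$
where $P_{x'}$ is homogeneous of degree $n$ and nonzero for $x'$ in an open set. By symmetry, $n$ is even.

We claim that $P_{x'}$ is harmonic. Put $\kappa(x')=\sum X_{ij}(\Delta p_i)p_j(x')$. Then $\Delta_xF_0=\kappa(x')$, and $\Delta\Phi=2\kappa$ by the assumed relation. Therefore
$$\Delta_xF=\kappa(x')-\kappa(x).$$
If $n=2$, setting $x=x'$ gives $\Delta P_{x'}=0$. If $n\ge4$, the left side is $\mathcal O(|\xi|^2)$. Then $\nabla\kappa\equiv0$, so $\Delta_xF=0$ and again $\Delta P_{x'}=0$.

Finally, $\partial_{x_\alpha}\partial_{x'_\beta}F=-\partial_\alpha\partial_\beta P_{x'}(\xi)+\mathcal O(|\xi|^{n-1})$, and $\partial_\alpha\partial_\beta\Gamma$ is a nonzero multiple of $(d\,\xi_\alpha\xi_\beta-|\xi|^2\delta_{\alpha\beta})|\xi|^{-d-2}$. So the leading term of $K(x'+\xi,x')$ is a nonzero multiple of $n(n-1)P_{x'}(\xi)|\xi|^{-d-2}$, which is not a polynomial. ∎

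### 2.4. A nondegeneracy result

Transversality would mean that $\operatorname{tr}(X\boldsymbol\lambda)$ has no critical points for $X\ne0$. This may fail, but the following substitute always holds.

**Theorem 2.3.** *Assume (A1) and (A2). Let $z_*=z(y_*)$ with $y_*\in U$, and let $0\ne X\in\mathrm{Sym}_M$. If the first derivative of $\operatorname{tr}(X\boldsymbol\lambda)$ at $z_*$ vanishes on $Z_1$, then its second derivative has infinite rank on $Z_1$.*

*Proof.* The kernel of $D\boldsymbol\lambda(z_*)$ has finite codimension. By Lemma 2.1 it is therefore enough to show that $q_X$ has infinite rank on $Z_1$. After an affine change of variables we may assume $0\in D_0$ and $\mu(0)=I$. Put $|v|_r=\|v\|_{L^2(B_r)}$ in case (a) of (A2), and $|v|_r=\|\nabla v\|_{L^2(B_r)}$ in case (b).

*Step 1: choice of scales.* For Lipschitz $\mu$, nonzero solutions of $-\operatorname{div}(\mu\nabla v)=\lambda_*\varepsilon v$ vanish on no open set. They also satisfy $\|v\|_{L^2(B_{2r})}\le C\|v\|_{L^2(B_r)}$ for small $r$, where $C$ depends on $v$ only through the ratio of its norms on two fixed balls [10, 17]. This ratio is bounded on $E\setminus\{0\}$. Hence $\|v\|_{L^2(B_r)}\ge cr^{n_0}\|v\|_{L^2(D)}$ on $E$ for some $n_0$.

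Testing the equation with $v\chi^2$ for a cutoff $\chi$ gives
$$\|v\|_{L^2(B_r)}\le Cr^{-1}\|\nabla v\|_{L^2(B_{2r})}.\tag{2}$$
So in both cases the Gram determinant $G(r)$ of $u_1,\dots,u_M$ with respect to $|\cdot|_r$ is bounded below by a power of $r$. It follows that $G(4r)\le CG(r)$ along some sequence $r\to0$. The eigenvalues of the form $|\cdot|_{4r}^2$ relative to $|\cdot|_r^2$ are at least one, and their product is at most $C$. Thus
$$|v|_{4r}\le C|v|_r\qquad\text{for all }v\in E.$$
All limits below are taken along subsequences of this sequence.

*Step 2: blow-up of the eigenspace.* Choose a basis $v_1^r,\dots,v_M^r$ of $\{v(r\,\cdot):v\in E\}$ which is orthonormal for $|\cdot|_1$. These functions satisfy $|v_i^r|_4\le C$ and
$$-\operatorname{div}(\mu(r\,\cdot)\nabla v_i^r)=\lambda_*\varepsilon(r\,\cdot)\,r^2v_i^r .$$

In case (a) they are bounded in $H^1(B_2)$. They converge in $L^2(B_1)$ to orthonormal harmonic functions $p_i$.

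In case (b), $r^2v_i^r$ is bounded in $L^2(B_2)$ by (2), and its gradient tends to zero. So it converges to a constant. By interior $H^2$ estimates, the $\nabla v_i^r$ converge in $L^2(B_1)$ to orthonormal fields $\nabla p_i$ with constant $\Delta p_i$.

Write
$$\sum X_{ij}u_i(rx)u_j(rx')=c_r\sum X^r_{ij}v_i^r(x)v_j^r(x'),\qquad c_r>0,\quad|X^r|=1,$$
and let $X^r\to X^0\ne0$. In case (b) the hypothesis gives $\sum X_{ij}\mu\nabla u_i\cdot\nabla u_j=0$ on $D_0$, whence $\sum X_{ij}^0\nabla p_i\cdot\nabla p_j=0$. So Lemma 2.2 applies to the $p_i$ and $X^0$ in both cases.

*Step 3: blow-up of the resolvent.* Let $f_r\to f$ and $f'_r\to f'$ in $L^2(B_1;\mathbb R^d)$, all extended by zero. Define $\ell_r(w)=r^{-d/2}\int f_r(x/r)\cdot\nabla w\,dx$, and define $\ell_r'$ likewise. We claim that
$$\langle\ell_r,\mathcal R\ell_r'\rangle\to\int f\cdot\Pi f'\,dx,\tag{3}$$
where $\Pi$ is the orthogonal projection of $L^2(\mathbb R^d;\mathbb R^d)$ onto the closure of $\nabla C_c^\infty(\mathbb R^d)$.

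The functionals tend weakly to zero in $V'$, so by compactness we may replace $\mathcal R$ by $A_{z_*}^{-1}$. The fields $W_r=r^{d/2}(\nabla A_{z_*}^{-1}\ell'_r)(r\,\cdot)$ are bounded in $L^2$ and lie in the range of $\Pi$. They satisfy $\int\mu(r\,\cdot)W_r\cdot\nabla\varphi=\int f_r'\cdot\nabla\varphi$ for $\varphi\in C_c^\infty(D/r)$. Hence $W_r\rightharpoonup\Pi f'$. Since $\langle\ell_r,A_{z_*}^{-1}\ell_r'\rangle=\int f_r\cdot W_r$, this proves (3).

*Step 4: conclusion.* Take $T,T'$ from Lemma 2.2.

In case (b), use the directions $(h(\cdot/r)\mu,0)\in Z_1$ with $h\in T$ or $h\in T'$. Apply (3) with $f_r=h\,\mu(r\,\cdot)\nabla v_i^r$. The kernel of $\Pi$ off the diagonal is $-\nabla^2\Gamma$. So a nonzero multiple of $q_X$ on these directions converges to the pairing of Lemma 2.2. Therefore $q_X$ has rank at least $N$.

In case (a), use the directions $(0,h(\cdot/r)\varepsilon)$. Restrict $h$ to subspaces of $T$ and $T'$ of dimension $N-M$ on which $\int h\,\varepsilon(r\,\cdot)v_i^r=0$ for all $i$. We may assume that these subspaces converge as $r\to0$. Solving a Neumann problem on $B_1$, we write $h\,\varepsilon(r\,\cdot)v_i^r=-\operatorname{div}f_r$ in $\mathbb R^d$, with $f_r$ convergent in $L^2(B_1;\mathbb R^d)$. Moreover,
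$$\int f\cdot\Pi f'=\iint\operatorname{div}f(x)\,\Gamma(x-x')\operatorname{div}f'(x')\,dx\,dx'.$$
By (3), a nonzero multiple of $q_X$ converges to the pairing of Lemma 2.2 on the limit subspaces. There this pairing has rank at least $N-2M$.

As $N$ is arbitrary, the theorem follows. ∎

## 3. Level repulsion for bounded coefficients

### 3.1. The density of the eigenmatrix

We write $|\cdot|$ for Lebesgue measure and identify $\mathrm{Sym}_M$ with $\mathbb R^n$, where $n=M(M+1)/2$.

**Lemma 3.1.** *In the setting of Theorem 2.3 there are $s$, $C$ and a box $W\subset[-1,1]^s$ such that $\{y\in U:(y_1,\dots,y_s)\in W\}$ is a neighbourhood of $y_*$ and*
$$\big|\{(y_1,\dots,y_s)\in W:\boldsymbol\lambda(z(y))\in A\}\big|\le C|A|$$
*for all Borel sets $A\subset\mathrm{Sym}_M$ and all values of $(y_j)_{j>s}$. The neighbourhood can be chosen arbitrarily small.*

*Proof.* Put $f_X(y)=\operatorname{tr}(X\boldsymbol\lambda(z(y)))$ for $|X|=1$. By Theorem 2.3, for each $X$ one of the following holds at $y_*$: some $\partial_jf_X$ is nonzero, or some $3n\times3n$ submatrix $(\partial_i\partial_jf_X)_{i\in I,j\in J}$ is invertible.

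Both properties persist for nearby $X$ and $z$, and finitely many such neighbourhoods cover the unit sphere. Choose $s\ge n$ larger than all indices involved. Choose $s$ and $W$ also so that $z(y)$ stays close to $z_*$, whatever the values of $(y_j)_{j>s}$. Fix these values. No constant below depends on them.

For each $X$, either $|\nabla f_X|\ge c$ on $W$, or the map $y_J\mapsto(\partial_if_X)_{i\in I}$ has derivative close to a fixed invertible matrix. In the latter case it expands distances by a factor at least $c$ on every $J$-slice of $W$. In both cases $|\{|\nabla f_X|\le\eta\}|\le C\eta^{3n}$.

Let $\sigma(y)=\min_X|\nabla f_X(y)|$ be the smallest singular value of the $n\times s$ Jacobian of $\boldsymbol\lambda$. The unit sphere has an $\eta$-net with $C\eta^{1-n}$ points, so
$$|\{\sigma\le\eta\}|\le C\eta^{2n+1}.\tag{4}$$

For dyadic $\eta\le2\sup\sigma$, divide $W$ into boxes with side lengths between $c_0\eta/2$ and $c_0\eta$, where $c_0$ is a small constant. Let $Q$ be a box containing a point where $\eta/2<\sigma\le\eta$. Since $\sigma$ is Lipschitz, $Q\subset\{\sigma\le2\eta\}$.

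At that point choose the $n$ columns of the Jacobian with the largest absolute determinant. By Cramer's rule, all other columns are combinations of these with coefficients bounded by one. So the chosen submatrix has smallest singular value at least $\eta/(2\sqrt{ns})$.

For small $c_0$, it follows that $\boldsymbol\lambda$ expands distances by at least $c\eta$ on each corresponding $n$-dimensional slice of $Q$. The preimage of $A$ in a slice has measure at most $C\eta^{-n}|A|$, while the slice has measure at least $c\eta^n$. Thus
$$|Q\cap\{\boldsymbol\lambda\in A\}|\le C\eta^{-2n}|A|\,|Q|.$$
Summing over $Q$ and using (4) gives $C\eta|A|$, which is summable over dyadic $\eta$. The set $\{\sigma=0\}$ is null by (4). ∎

### 3.2. The distribution of clusters

**Theorem 3.2.** *Assume (A1) and (A2), and let $k,m\ge1$. There are $s_0$, $\delta_0>0$ and $C$ with the following property. Let $y$ be a random element of $U$ such that $(y_1,\dots,y_{s_0})$ has a density bounded by $\rho$ and is independent of $(y_j)_{j>s_0}$. Then*
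$$\mathbb P\big((\lambda_k,\dots,\lambda_{k+m-1})\in A\big)\le C\rho\int_A\prod_{i<j}(t_j-t_i)\,dt$$
*for every Borel set $A\subset\{t_1\le\dots\le t_m\le t_1+\delta_0\}$. In particular, for all $\delta>0$,*
$$\mathbb P(\lambda_{k+m-1}-\lambda_k\le\delta)\le C\rho\,\delta^{m(m+1)/2-1}.\tag{5}$$

*Proof.* For $y_*\in U$, let $k_0,\dots,k_0+M-1$ be the indices of the eigenvalues equal to $\lambda_*=\lambda_k(z(y_*))$. Take a neighbourhood from Lemma 3.1 so small that $\lambda_{k_0+M}-\lambda_k$ is bounded below on it. Finitely many such neighbourhoods cover $U$. Let $s_0$ be the largest of their values of $s$, and let $\delta_0$ be smaller than all these lower bounds.

Consider one neighbourhood. If $k+m-1\ge k_0+M$, the event does not meet it. Otherwise $\lambda_k,\dots,\lambda_{k+m-1}$ are eigenvalues of $\boldsymbol\lambda$. By Lemma 3.1 and Fubini's theorem, the law of $\boldsymbol\lambda$ restricted to the neighbourhood has bounded support and density at most $C\rho$.

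Under the map to ordered eigenvalues, Lebesgue measure on $\mathrm{Sym}_M$ becomes a multiple of $\prod_{i<j}(t_j-t_i)\,dt$. We bound the factors that involve the other $M-m$ eigenvalues by a constant and integrate these variables out. This gives the first claim.

For $\delta\le\delta_0$, the product is at most $\delta^{m(m-1)/2}$, the variable $t_1$ is bounded, and the other $m-1$ variables range over intervals of length $\delta$. This gives (5), which is trivial for $\delta>\delta_0$. ∎

**Remark 3.3.** The law of $(y_j)_{j>s_0}$ is arbitrary. So the theorem holds, with the same constants, for all expansions truncated after at least $s_0$ terms. For independent $y_j$ with bounded densities it also shows that an interval $I\subset[0,\Lambda]$ contains at least $m$ eigenvalues with probability at most $C_{\Lambda,m}|I|^{m(m+1)/2}$.

## 4. Level repulsion for lognormal coefficients

### 4.1. Problem setting

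Gaussian parameters do not range over a compact set, so we now need estimates that are explicit in the size of the field. Let $D=(0,1)^d$, $\mu=e^g$ and $\varepsilon=1$. We assume the following.

**(G)** For some $\theta\in(0,1)$, the field $g$ is a Gaussian random element of a separable closed subspace of $C^{1,\theta}([-1,2]^d)$, whose norm we denote by $\|\cdot\|$. Its Cameron–Martin space $\mathcal H$ contains $C_c^\infty(D)$, and $\|h\|_{\mathcal H}\le C\|h\|_{C^l}$ on $C_c^\infty(D)$ for some $l$.

Matérn fields of smoothness $\nu>1$ satisfy (G), since $\mathcal H=H^{\nu+d/2}$. Recall that $\|h\|\le C\|h\|_{\mathcal H}$, and that $\mathbb P(\|g\|>R)\le Ce^{-cR^2}$ by Fernique's theorem.

Fix $k$ and an exponent $\gamma$ with $\max(4/3,2-2\theta)<\gamma<2$. For $R\ge2$ we write $X\preceq Y$ if $X\le\exp(CR^\gamma)Y$, where $C$ depends only on $k$, $\gamma$, $d$ and the law of $g$. Such losses are harmless because $\gamma<2$.

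### 4.2. Quantitative unique continuation

The following lemma is a version with drift of an estimate of Klein [16], and we follow his reflection argument.

**Lemma 4.1.** *Let $Q$ be a cube, and let $\psi\in H^2(Q)\cap H_0^1(Q)$ satisfy $|\Delta\psi|\le K_1|\nabla\psi|+K_0|\psi|+|\zeta|$. Put $\tau=1+K_1^2+K_0^{2/3}$. For every ball $B\subset Q$ of radius $r\le1/2$,*
$$\|\psi\|_{L^2(Q)}\le r^{-C\tau}\big(\|\psi\|_{L^2(B)}+\|\zeta\|_{L^2(Q)}\big),$$
*where $C$ depends only on $Q$.*

*Proof.* Extend $\psi$ to $\mathbb R^d$ by odd reflections, and centre $B$ at the origin. We use the following Carleman estimate [5, 18]. There is $C_0=C_0(d)\ge1$ such that for each $\varrho>0$ there are constants $C,\alpha_0$ and a weight $w$ with $|x|/C_0\le w\le|x|$ on $B_\varrho$ for which
$$\int\alpha w^{1-2\alpha}|\nabla f|^2+\alpha^3w^{-1-2\alpha}f^2\le C\int w^{2-2\alpha}|\Delta f|^2$$
holds for all $\alpha\ge\alpha_0$ and all $f\in H^2$ with compact support in $B_\varrho\setminus\{0\}$.

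Choose $\ell$ so that $\{1\le|x|\le\ell\}$ contains a reflected copy of $Q$, and put $\varrho=4C_0\ell$. Let $f=\chi\psi$, where $\chi=1$ for $r/2\le|x|\le\varrho/2$ and $\chi$ is supported in $r/4\le|x|\le3\varrho/4$.

For $\alpha\ge C\tau$, the terms $K_1|\nabla f|$ and $K_0|f|$ are absorbed by the left side. We estimate the terms containing derivatives of $\chi$ by Caccioppoli's inequality. Since $w\ge2\ell$ on the outer cutoff region, we obtain
$$\ell^{-2\alpha}\|\psi\|_{L^2(Q)}^2\le\alpha^C(C/r)^{2\alpha+C}\big(\|\psi\|^2_{L^2(B)}+\|\zeta\|_{L^2(Q)}^2\big)+C\alpha^C(2\ell)^{-2\alpha}\|\psi\|_{L^2(Q)}^2.$$
Taking $\alpha$ to be a large multiple of $\tau$ absorbs the last term. ∎

### 4.3. Transversal planes

Let $u_1,\dots,u_{k+1}$ be $L^2$-orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_{k+1}$. Put $a_h(u,v)=\int_Dhe^g\nabla u\cdot\nabla v\,dx$ and
$$J(h)=\Big(\tfrac12a_h(u_k,u_k)-\tfrac12a_h(u_{k+1},u_{k+1}),\ a_h(u_k,u_{k+1})\Big)\in\mathbb R^2.$$
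We call a plane in $\mathcal H$ with orthonormal basis $e_1,e_2$ *$\sigma$-transversal at $g$* if, for some choice of the eigenfunctions, the matrix $\mathbf J=[J(e_1),J(e_2)]$ has smallest singular value at least $\sigma$. This is a closed condition on $g$.

**Lemma 4.2.** *For $R\ge2$ there are $\delta_R\succeq1$, $\sigma_R\succeq1$ and a family $\mathcal P_R$ of planes with $\#\mathcal P_R\preceq1$ such that the following holds. If $\|g\|\le R$ and $\lambda_{k+1}-\lambda_k\le\delta_R$, then some plane in $\mathcal P_R$ is $\sigma_R$-transversal at $g$.*

*Proof.* Put $\delta=\lambda_{k+1}-\lambda_k$. Apply the min-max principle with test functions on a subcube of side $1/R$ that contains a minimum point of $g$. This gives $\lambda_{k+1}e^{-g}\le CR^2$ in $D$. Odd reflection and interior $W^{2,p}$ estimates then bound $u_k$ and $u_{k+1}$ in $C^{1,1/2}(\overline D)$ by $CR^C$.

Let $u,v$ be any orthonormal basis of $\operatorname{span}\{u_k,u_{k+1}\}$. Then
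$$-\Delta u-\nabla g\cdot\nabla u-\lambda_ke^{-g}u=\zeta_u,\qquad\|\zeta_u\|_{L^2}\le e^R\delta,$$
and likewise for $v$.

*Step 1: removing most of the drift.* Let $\tilde g$ be a mollification of $g$ at scale $1/R$. For $\psi=e^{\tilde g/2}\varphi$,
$$e^{\tilde g/2}(\Delta\varphi+\nabla g\cdot\nabla\varphi)=\Delta\psi+\nabla(g-\tilde g)\cdot\nabla\psi+\big(\tfrac14|\nabla\tilde g|^2-\tfrac12\Delta\tilde g-\tfrac12\nabla g\cdot\nabla\tilde g\big)\psi.$$
The new drift is bounded by $CR^{1-\theta}$ and the potential by $CR^2$.

Let $Q=D$ or $Q=(-\frac12,\frac32)^d$, and let $\varphi\in H^2(Q)\cap H_0^1(Q)$ satisfy $|\Delta\varphi+\nabla g\cdot\nabla\varphi|\le CR^2|\varphi|+|\zeta|$. Lemma 4.1 and the choice of $\gamma$ give
$$\|\varphi\|_{L^2(Q)}\preceq\|\varphi\|_{L^2(B)}+\|\zeta\|_{L^2(Q)}\tag{6}$$
for every ball $B\subset Q$ of radius at least $cR^{-C}$.

*Step 2: the products are not small.* Since $\max|u|\ge1$, we have $|u|\ge1/2$ on a ball $B\subset D$ of radius $cR^{-C}$. Take $\delta_R=\exp(-C_1R^\gamma)$ with $C_1$ large. Then (6) gives $\|v\|_{L^2(B)}\succeq1$, so $\Phi=uv$ satisfies $\|\Phi\|_{L^2}\succeq1$.

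Both $\Phi$ and $\nabla\Phi$ vanish on $\partial D$. Hence the extension of $\Phi$ by zero lies in $H^2$. In $D$ it satisfies
$$\Delta\Phi+\nabla g\cdot\nabla\Phi+2\lambda_ke^{-g}\Phi=2\nabla u\cdot\nabla v-u\zeta_v-v\zeta_u.$$
Apply (6) on the larger cube, with a ball outside $D$. This gives $1\preceq\|\nabla u\cdot\nabla v\|_{L^2(D)}+\delta$. After increasing $C_1$, we obtain $\|\nabla u\cdot\nabla v\|_{L^2(D)}\succeq1$.

*Step 3: choice of directions.* The function $e^g\nabla u\cdot\nabla v$ has Hölder norm $\preceq1$. So it has constant sign and modulus $\succeq1$ on some ball in $D$ of radius $\succeq1$.

Let $\mathcal F_R\subset C_c^\infty(D)$ consist of the translates of a nonnegative bump of width $\exp(-C_2R^\gamma)$ along a grid of the same spacing, normalized in $\mathcal H$. Then $\#\mathcal F_R\preceq1$. For large $C_2$, assumption (G) gives $\max_{h\in\mathcal F_R}|a_h(u,v)|\ge\sigma$ for some $\sigma\succeq1$ that does not depend on $g$, $u$ or $v$.

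As the basis $u,v$ is rotated, $a_h(u,v)$ runs through $e\cdot J(h)$ for all unit vectors $e\in\mathbb R^2$. So we can choose $h_1\in\mathcal F_R$ with $|J(h_1)|\ge\sigma$. We can then choose $h_2\in\mathcal F_R$ such that $J(h_2)$ has a component of size at least $\sigma$ orthogonal to $J(h_1)$.

Thus $|\det[J(h_1),J(h_2)]|\ge\sigma^2$, while $|J(h_i)|\preceq1$. It follows that $\max_i|e\cdot J(h_i)|\ge\sigma_R$ for all unit vectors $e$, with $\sigma_R\succeq1$. The $h_i$ are unit vectors of $\mathcal H$, so their span is $\sigma_R$-transversal. Let $\mathcal P_R$ consist of the planes spanned by pairs from $\mathcal F_R$. ∎

### 4.4. The gap estimate

Further eigenvalues may lie arbitrarily close to the pair $\lambda_k,\lambda_{k+1}$, so perturbation theory for this pair is not available. We use concavity instead, in the spirit of estimates for the singular sets of convex functions [2].

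**Lemma 4.3.** *Fix a plane in $\mathcal H$ with orthonormal basis $e_1,e_2$, a function $g'$ and a closed unit square $Q\subset\mathbb R^2$. Put $g_t=g'+t_1e_1+t_2e_2$. Let $\Sigma$ be the set of $t\in Q$ for which $\|g_t\|\le R$, $\lambda_{k+1}-\lambda_k\le\delta$ at $g_t$, and the plane is $\sigma_R$-transversal at $g_t$. Then $|\Sigma|\preceq\delta^2$.*

*Proof.* Assume $\Sigma\ne\emptyset$, so that $\|g_t\|\le R+C$ on $Q$. By Ky Fan's principle,
$$S(t):=\lambda_1+\dots+\lambda_k=\min_{\mathbf v}\mathcal E_{\mathbf v}(t),\qquad\mathcal E_{\mathbf v}(t)=\sum_{i=1}^k\int_De^{g_t}|\nabla v_i|^2\,dx,$$
where $\mathbf v$ runs through the $L^2$-orthonormal $k$-tuples in $V$. We may restrict to tuples with $\sum\|\nabla v_i\|_{L^2}^2\le Ce^{2R}$. This class contains every tuple formed from the span of the first $k+1$ eigenfunctions at a point of $Q$.

For these tuples, the gradient and Hessian of $\mathcal E_{\mathbf v}$ are bounded on $Q$ by some $\Lambda\preceq1$. Let $t_Q$ be the centre of $Q$. Then the functions $\mathcal E_{\mathbf v}-\Lambda|t-t_Q|^2$ are uniformly concave, and their minimum $f=S-\Lambda|t-t_Q|^2$ is strictly concave.

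Let $t^0\in\Sigma$, and take $\mathbf v=(u_1,\dots,u_{k-1},\cos\phi\,u_k+\sin\phi\,u_{k+1})$ at $t^0$. Then $\mathcal E_{\mathbf v}(t^0)\le S(t^0)+\delta$. The gradient of $\mathcal E_{\mathbf v}-\Lambda|t-t_Q|^2$ at $t^0$ is
$$p^0+\mathbf J^{\mathsf T}(\cos2\phi,\sin2\phi)^{\mathsf T},$$
where $p^0$ does not depend on $\phi$ and $|p^0|\le C\Lambda$. We bound each of these concave functions by its tangent plane and minimize over $\phi$. This gives
$$f(t)\le f(t^0)+\delta+p^0\cdot(t-t^0)-\sigma_R|t-t^0|\qquad\text{for all }t\in Q.$$

Consequently, whenever $|p-p^0|\le\sigma_R/2$, the unique maximizer of $f(t)-p\cdot t$ on $Q$ lies within $2\delta/\sigma_R$ of $t^0$. So points of $\Sigma$ that are more than $4\delta/\sigma_R$ apart have disjoint discs of slopes $p$. All these discs lie in one disc of radius $C\Lambda$.

A maximal set of such points therefore has at most $C(\Lambda/\sigma_R)^2$ elements. Hence $|\Sigma|\le C\Lambda^2\sigma_R^{-4}\delta^2$. ∎

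**Theorem 4.4.** *Assume (G). For all $k\ge1$ and $p\ge0$ there is $C$ such that*
$$\mathbb E\big[e^{p\|g\|}\,\mathbf 1_{\{\lambda_{k+1}-\lambda_k\le\delta\}}\big]\le C\delta^2\qquad\text{for all }\delta>0.$$

*Proof.* Put $\Omega_2=\{\|g\|\le2\}$, and $\Omega_R=\{R-1<\|g\|\le R\}$ for integers $R\ge3$. Since $\gamma<2$, it suffices to prove
$$\mathbb P\big(\Omega_R\cap\{\lambda_{k+1}-\lambda_k\le\delta\}\big)\preceq\delta^2e^{-cR^2}.\tag{7}$$
For $\delta>\delta_R$ this follows from Fernique's theorem. For $\delta\le\delta_R$, Lemma 4.2 lets us restrict to the event that one fixed plane of $\mathcal P_R$ is $\sigma_R$-transversal.

Write $g=g'+\xi_1e_1+\xi_2e_2$, where $\xi$ is standard normal and independent of $g'$. Since $\|g'\|\le\|g\|+C|\xi|$, the norm of $g'$ has Gaussian tails, uniformly in the plane. On $\Omega_R$ with $R\ge3$ we have $\|g'\|\ge cR$ or $|\xi|\ge cR$.

Condition on $g'$ and tile $\mathbb R^2$ by unit squares $Q$. Let $\varphi_Q$ be the maximum of the density of $\xi$ on $Q$. By Lemma 4.3, the probability in question is
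$$\preceq\delta^2\Big(\mathbb P(\|g'\|\ge cR)\sum_Q\varphi_Q+\sum_{Q\not\subset B_{cR}}\varphi_Q\Big)\preceq\delta^2e^{-cR^2}.$$
For $R=2$ we simply sum over all squares. This proves (7). ∎

## 5. Discretization of individual eigenfunctions

We consider either of two settings:

- (A1) and (A2) hold, the $y_j$ are independent with bounded densities, $D$ is a convex polytope, and $\mu(y)$ is Lipschitz uniformly in $y$.
- (G) holds.

By Theorems 3.2 and 4.4, all eigenvalues are almost surely simple. So the $b$-normalized eigenfunction $u_k$ is well defined up to its sign. Let $u_{k,h}$ be its Galerkin approximation by piecewise linear elements on quasi-uniform meshes of sufficiently small width $h$. Put $e_h=\min_\pm\|u_k\pm u_{k,h}\|_{L^2(D)}$.

**Theorem 5.1.** *In both settings, and for every $k$,*
$$\mathbb E[e_h^p]\le C_ph^{2p}\quad(0<p<2),\qquad\mathbb E[e_h^2]\le Ch^4|\log h|.$$
*Let $G$ be an even map from $L^2(D)$ to a Hilbert space which is Lipschitz on bounded sets, for instance $G(u)=u\otimes u$. If one sample costs $\mathcal O(h^{-\vartheta})$ with $\vartheta<4$, then multilevel Monte Carlo computes $\mathbb E[G(u_k)]$ with root mean square error $\mathrm{tol}$ at cost $\mathcal O(\mathrm{tol}^{-2})$.*

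*Proof.* Let $S$ and $S_h$ be the exact and discrete solution operators. They are self-adjoint with respect to $b$. By $H^2$ regularity and the Aubin–Nitsche lemma, $\|S-S_h\|\le\mathcal Kh^2$. Here $\mathcal K\ge1$ is a constant in the first setting and equals $Ce^{C\|g\|}$ in the second.

Weyl's inequality gives $\|(S-\lambda_k^{-1})u_{k,h}\|\le2\mathcal Kh^2$. Let $\mathrm{gap}$ be the distance from $\lambda_k$ to its neighbours. After enlarging the constants in $\mathcal K$, we get $e_h\le\mathcal K\min(1,h^2/\mathrm{gap})$. By (5) or Theorem 4.4,
$$\mathbb E[e_h^p]\le\int_0^1pt^{p-1}\,\mathbb E\big[\mathcal K^p\mathbf 1_{\{\mathrm{gap}\le h^2/t\}}\big]\,dt\le C\int_0^1t^{p-1}\min(1,h^4/t^2)\,dt.$$
This gives both error bounds. So the bias is $\mathcal O(h^2)$ and the level variances are $\mathcal O(h^4|\log h|)$. The cost bound follows from the multilevel complexity theorem [13]. ∎

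No eigenpairs have to be matched across samples or levels. Each discrete problem is simply ordered by the size of its eigenvalues.

## 6. An example: the unit square

We return to the test problem of [7].

**Proposition 6.1.** *Let $D=(0,1)^2$. Assume either (A1) and (A2) with $z_0=(I,1)$ and independent uniform $y_j$, or (G) with centred $g$. Suppose that the Dirichlet Laplacian has an eigenvalue of multiplicity $m$ with indices $k,\dots,k+m-1$. Then*
$$\mathbb P(\lambda_{k+m-1}-\lambda_k\le\delta)\ge c\,\delta^{m(m+1)/2-1}$$
*for small $\delta$. Every multiplicity $m$ occurs.*

*Proof.* The eigenfunctions for the eigenvalue $\pi^2N$ are $u_\alpha=\sin(\pi\alpha_1x_1)\sin(\pi\alpha_2x_2)$ with $\alpha\in\mathbb N^2$ and $|\alpha|^2=N$. By Jacobi's two-square theorem, there are exactly $m$ of them for $N=2\cdot5^{m-1}$.

Expand $u_\alpha u_\beta$ in products of cosines. The highest frequency is $\alpha+\beta$, and it determines the unordered pair $\{\alpha,\beta\}$ on the circle. So these products are linearly independent. The same holds for
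$$\nabla u_\alpha\cdot\nabla u_\beta=(\pi^2N+\tfrac12\Delta)(u_\alpha u_\beta),$$
because the highest term is multiplied by $-\pi^2\alpha\cdot\beta\ne0$. By analyticity, both families are independent on every open subset of $D$.

By Lemma 2.1, $D\boldsymbol\lambda$ is therefore invertible on the span of $m(m+1)/2$ suitable directions, taken from the $\psi_j$ or from $\mathcal H$. The coordinates along these directions have a density bounded below near zero. The rest of the field is independent of them, and it is arbitrarily small with positive probability.

By the inverse function theorem with parameters, the law of $\boldsymbol\lambda$ dominates a positive multiple of Lebesgue measure near $\pi^2NI$. Integrating the Vandermonde determinant gives the claim. ∎

In particular, the gap $\lambda_3-\lambda_2$ on the square has finite negative moments exactly of the orders $p<2$, in both models.

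## 7. Conclusion

The eigenvalues of random diffusion operators repel each other with the same exponents as those of random symmetric matrices. For gaps the exponent is two. This is exactly what is needed to compute statistics of individual eigenfunctions at the usual rates, even when crossings lie in the support of the input distribution.

Several questions remain open. The constants in Theorem 3.2 come from compactness, so they are not explicit in $k$, and they are not uniform as the amplitude of the randomness tends to zero. For lognormal coefficients we have proved the upper bound only for $m=2$, on a cube, and for $C^{1,\theta}$ fields. Rougher fields and Maxwell's equations would require different unique continuation estimates.
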